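\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Symmetries, Unitarity and a Species Bound\\ on Effective Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound all the coefficients of the energy expansion of the forward amplitude of $N$ degenerate scalars, for an arbitrary symmetry group, with constants that depend neither on the group nor on $N$. The ingredients are crossing symmetry, twice-subtracted dispersion relations and unitarity. Each known positivity constraint on the $s^2$ coefficients acquires an upper bound, and we prove that this bound is optimal, up to a universal factor, for every irreducible representation. The flavor-averaged dispersive integral of the total cross section is at most of order $1/N$, so that the expected large-$N$ suppression holds non-perturbatively. The $O(p^2)$ couplings are bounded from both sides without the assumption on the high-energy behavior that once-subtracted sum rules require. We work out fundamentals of $SO(N)$ and adjoints of $SU(N_f)$, with applications to Goldstone bosons.
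\end{abstract}

\tableofcontents

\section{Introduction}

The low-energy coefficients (LECs) of an effective field theory (EFT) are restricted by more than its symmetries. If the underlying S-matrix is analytic, unitary and crossing symmetric, the $s^2$ term of a forward elastic amplitude is an integral of total cross sections, and is therefore positive \cite{PT,Adams}. Bellazzini, Martucci and Torre \cite{BMT} extended this to a multiplet in any real representation $\rr$ of a group $H$. Let $a^{(n)}_I$ be the $n$-th expansion coefficient of the eigen-amplitude in an irreducible representation (irrep) of dimension $\Delta_I$ in $\rr\otimes\rr$. They showed that
\begin{equation}\label{cone}
\langle v,a^{(2)}\rangle\equiv\sum_I\Delta_I\,v_I\,a^{(2)}_I\ \geq\ 0
\end{equation}
for every vector $v$ with non-negative entries that is left invariant by the crossing matrix. No such constraint arises for odd $n$. For the $O(p^2)$ coefficients $a^{(1)}_I$ they obtained sum rules, at the price of an additional assumption on the asymptotic growth of the amplitudes.

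The cone \eqref{cone} is by now well understood, also when irreps are degenerate or there is no symmetry at all \cite{ZZ,Trott,Li,Bonnefoy}. Being a cone, it says nothing about the size of the couplings. That information has come from two sources. One is the absolute bounds on pion scattering of \L ukaszuk and Martin \cite{LM,Lopez}, and their descendants in the numerical S-matrix bootstrap \cite{Paulos,GS,Ferretti}. The closest to our subject are refs.~\cite{EGG1,EGG2}, which formulate the problem for $O(N)$ vectors and give two-sided numerical bounds on the $O(p^2)$ coupling, with rigorous dual bounds for $O(4)$. The other source combines crossing with linear unitarity conditions on the imaginary parts of the partial waves, and caps the cone numerically for a given field content \cite{CHVD,DZZ,Cap}.

These results concern one multiplet at a time, and leave open how the allowed region depends on $H$ and $\rr$. Loop counting suggests that many species must be weakly coupled. For example, the scale of new states in a chiral Lagrangian with $N_f$ flavors should not exceed $4\pi f_\pi/\sqrt{N_f}$ \cite{SS,CDG}. Related statements come from entropy arguments \cite{Dvali}, from perturbative fixed points \cite{RS} and from the two-dimensional bootstrap \cite{CV}. To our knowledge, no non-perturbative derivation in four dimensions has been given. The obstacle is that the entries of the crossing matrix grow with the size of the multiplet, so that unitarity in one channel controls the crossed channels less and less.

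In this paper we overcome this obstacle and determine the dependence on $H$ and $\rr$. The strategy of ref.~\cite{LM}, which is to bound a dispersive integral by a fractional power of itself, remains at the core of the argument. The new ingredient is a pair of matrix norms on which this strategy closes with no loss in the number of flavors.

\bigskip
\noindent{\bf\emph{Preview of the results}}
\smallskip

\noindent Consider $N=\dim\rr$ spinless particles of mass $m$, whose amplitude has no singularities below a threshold $\Lambda^2\geq4m^2$. The exact amplitude of a theory without poles below the two-particle cut has $\Lambda=2m$. We expand the forward amplitude around $s=2m^2$. Throughout the paper, $C$ and $c$ denote positive \emph{pure numbers}. They may change from line to line, but never depend on $N$, $H$, $\rr$, $n$, $m/\Lambda$ or the dynamics.

Under assumptions (1)--(3) of section~\ref{sec:sr} we prove that, for every $n\geq0$,
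\begin{equation}\label{main1}
|a^{(n)}_I|\leq C\left(\frac{2}{\Lambda^2}\right)^{n},\qquad
\sum_I\Delta_I\,\big(a^{(n)}_I\big)^2\leq C\,N\left(\frac{2}{\Lambda^2}\right)^{2n}.
\end{equation}
Since $\sum_I\Delta_I=N^2$, at most $O(N)$ of the $N^2$ two-particle states can be strongly coupled. Moreover, every constraint \eqref{cone} becomes two-sided:
\begin{equation}\label{main2}
0\ \leq\ \langle v,a^{(2)}\rangle\ \leq\ \frac{C}{\Lambda^4}\,\|v\|_{(N)}\,.
\end{equation}
Here $\|v\|_{(N)}$ is obtained by listing each $v_I$ exactly $\Delta_I$ times and adding up only the $N$ largest of these $N^2$ numbers.

Conversely, for every irreducible $\rr$ and every $v$ we construct an amplitude that satisfies (1)--(3) and has
\begin{equation}\label{main3}
\langle v,a^{(2)}\rangle\ \geq\ \frac{c}{\Lambda^4}\,\|v\|_{(N)}\,.
\end{equation}
Only the numerical constant in eq.~\eqref{main2} can therefore be improved under these assumptions. For $v_I=1$ the bound is of order $N$. We show that linear unitarity conditions allow order $N^2$, however many crossing constraints are imposed.

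As an example, for fundamentals of $SO(N)$, with $\mathbf N\otimes\mathbf N=\mathbf1\oplus\mathbf S\oplus\mathbf A$, we find
\begin{equation}\label{son}
0\leq a^{(2)}_{\mathbf S}+a^{(2)}_{\mathbf A}\leq\frac{C}{N\Lambda^4}\,,\qquad
0\leq a^{(2)}_{\mathbf 1}+(N-1)a^{(2)}_{\mathbf S}\leq\frac{C}{\Lambda^4}\,,\qquad
|a^{(1)}_{\mathbf A}|\leq\frac{C}{N\Lambda^2}\,.
\end{equation}
The two lower bounds are those of ref.~\cite{BMT}. For Goldstone bosons the last inequality reads $\Lambda^2\leq Cf_\pi^2/N$.

We do not evaluate $C$, except in a special case in subsection~\ref{sec:explicit}. The general proof would return a very large number, and for a fixed small multiplet the numerical bounds quoted above remain the ones to use.

Section~\ref{sec:sr} contains the assumptions and the sum rules. The upper bounds are derived in section~\ref{sec:up}, and their optimality in section~\ref{sec:opt}. Examples follow in section~\ref{sec:ex} and conclusions in section~\ref{sec:con}. Three appendices collect the properties of the crossing maps, an interpolation inequality, and some partial-wave estimates.

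\section{Sum rules}\label{sec:sr}

Let $\rr$ be an orthogonal representation of a compact group $H$. Until section~\ref{sec:opt}, $\rr$ may be reducible and $H$ may be trivial. We regard the amplitude $\A_{abcd}(s,t)$ for $ab\to cd$ as an $N^2\times N^2$ matrix acting on two-particle flavor states. A state $\psi$ is an $N\times N$ matrix, normalized by $\tr\psi^\dagger\psi=1$. We write $\Sigma$ for the exchange of the two particles and $\Pi_\pm=(\id\pm\Sigma)/2$, and we define the crossing maps
\begin{equation}
(X_uT)_{abcd}=T_{adcb}\,,\qquad (X_tT)_{abcd}=T_{acbd}\,.
\end{equation}
The crossing matrix of ref.~\cite{BMT} is $X_u$ restricted to invariant tensors. We denote the operator norm by $\|T\|$ and set $\|T\|_2^2=\tr T^\dagger T$. Matrix inequalities refer to quadratic forms. From now on $\Lambda=1$, so that $s+t+u=4m^2\leq1$.

We make the following assumptions.
\begin{enumerate}
\item[(1)] \emph{Crossing symmetry.} We have $\A_{abcd}=\A_{badc}=\A_{cdab}$, which means that $\A$ is a symmetric matrix that commutes with $\Sigma$, and
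\begin{equation}
\A(s,t)=X_u\A(u,t)=X_t\A(t,s)\,.
\end{equation}
\item[(2)] \emph{Analyticity.} For $|t|<1$ the amplitude is real-analytic away from the cuts $s\geq1$ and $u\geq1$, and it obeys a twice-subtracted dispersion relation in $s$. On the cut, the physical amplitude is
\begin{equation}\label{pw}
\A(x+i0,t)=16\pi\sum_\ell(2\ell+1)f_\ell(x)\,P_\ell\Big(1+\frac{2t}{x-4m^2}\Big)\,,\qquad f_\ell\Sigma=(-1)^\ell f_\ell\,.
\end{equation}
For $|t|<1$ the absorptive part $W(x,t)$ is the same series with $f_\ell\to\im f_\ell$. This series and the dispersive integrals converge absolutely.
\item[(3)] \emph{Unitarity.} We have $\im f_\ell(x)\geq0$ for all $x\geq1$ and, at least in the window $2\leq x\leq3$,
\begin{equation}\label{unit}
\im f_\ell\geq\frac\beta2\,f_\ell^\dagger f_\ell\,,\qquad\beta=\sqrt{1-4m^2/x}\,.
\end{equation}
\end{enumerate}
For $\Lambda=2m$ these are the standard properties of the exact amplitude of the lightest particles of a gapped theory without poles below threshold \cite{Martin,JM}. In that case no approximation is made anywhere below. For $\Lambda>2m$, including $m=0$, they describe the usual EFT idealization in which the absorptive part below the cutoff is neglected, as in refs.~\cite{CHVD,Cap,EGG2}.

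All the flavor tensors below are symmetric matrices that commute with $\Sigma$. The maps $X_t$ and $X_u$ preserve this property, as well as the norm $\|\cdot\|_2$.

\subsection{Dispersion relations}

We subtract at the endpoints $s_1=1/4$ and $s_2=1/2$ of the interval $J=[1/4,1/2]$. With $u_i=4m^2-t-s_i$,
\begin{align}\label{fixt}
\A(s,t)={}&4(s_2-s)\A(s_1,t)+4(s-s_1)\A(s_2,t)\\
&+\frac{(s-s_1)(s-s_2)}{\pi}\int_1^\infty\!\di x\left[\frac{W(x,t)}{(x-s)(x-s_1)(x-s_2)}+\frac{X_uW(x,t)}{(x-u)(x-u_1)(x-u_2)}\right].\nonumber
\end{align}
By $s\leftrightarrow t$ crossing there is also a dispersion relation at fixed $s$, for $|s|<1$. We subtract it twice at $t=0$, use eq.~\eqref{ids} and set $u_0=4m^2-s$:
\begin{equation}\label{fixs}
\A(s,t)=\A(s,0)+t\,\partial_t\A(s,0)+\frac{t^2}{\pi}\int_1^\infty\!\di x\;[X_tW(x,s)]\left[\frac{\id}{(x-t)x^2}+\frac{\Sigma}{(x-u)(x-u_0)^2}\right].
\end{equation}
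Derivatives in $t$ are always taken at fixed $s$.

Writing $\A(s,0)=\sum_na^{(n)}(s-2m^2)^n$, eq.~\eqref{fixt} gives the sum rules of ref.~\cite{BMT} in matrix form,
\begin{equation}\label{sumrule}
a^{(n)}=\rho^{(n)}+(-1)^nX_u\rho^{(n)}\,,\qquad\rho^{(n)}=\frac1\pi\int_1^\infty\frac{W(x,0)\,\di x}{(x-2m^2)^{n+1}}\,,\qquad n\geq2\,.
\end{equation}
By the optical theorem, $\rho\equiv\rho^{(2)}$ is a positive moment of the total cross sections. The $a_I^{(n)}$ are the eigenvalues of the real symmetric matrix $a^{(n)}$, and the $\Delta_I$ are their multiplicities. This definition also covers degenerate irreps. Likewise, the vector $v$ of eq.~\eqref{cone} becomes a real matrix $v=X_uv\geq0$, and
\begin{equation}\label{va}
\langle v,a^{(2)}\rangle=\tr(v\,a^{(2)})=2\tr(v\rho)\geq0\,.
\end{equation}
These are all the constraints of ref.~\cite{Li}.

\subsection{Control of the crossed channels}\label{sec:dom}

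All our dispersive integrals will be compared with a single positive matrix,
\begin{equation}
R=\int_1^\infty\frac{\di x}{x^3}\,W(x,\tfrac12)=\sum_\ell\int_1^\infty\di x\;w_\ell(x)\im f_\ell(x)\,,\qquad
w_\ell=\frac{16\pi(2\ell+1)}{x^3}P_\ell\Big(1+\frac1{x-4m^2}\Big)\,.
\end{equation}
We measure it in two ways, by $\|R\|$ and by
\begin{equation}\label{kappa}
\kappa(R)=\max_D\,\tr\big[(D\otimes D)R\big]\,.
\end{equation}
The maximum is over real symmetric $N\times N$ matrices $D\geq0$ with $\tr D^2=1$. Taking $D$ proportional to the identity gives
\begin{equation}\label{trk}
\tr R\leq N\kappa(R)\,,
\end{equation}
which is the only place where $N$ enters the upper bounds.

We call a matrix $K$ \emph{dominated} if $K=\sum_\ell\int\di x\,k_\ell(x)\im f_\ell(x)$ with complex weights $|k_\ell|\leq w_\ell$. Every dominated matrix satisfies
\begin{equation}\label{dom}
\|K\|\leq2\|R\|\,,\qquad\|K\|_2\leq2\|R\|_2\,,\qquad\|X_tK\|,\ \|X_uK\|\leq2\kappa(R)\,.
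\end{equation}
It is enough to prove this for real weights, without the factors of 2. Then $-R\leq K\leq R$, which gives the first inequality. The second follows from $\tr[(R-K)(R+K)]\geq0$.

For the third, $X_tK$ is real symmetric and commutes with $\Sigma$. Its norm is thus attained on a real normalized state with $\psi^T=\pm\psi$, and
\begin{equation}\label{psipsi}
\langle\psi|X_tK|\psi\rangle=\tr\big[(\psi\otimes\psi)K\big]\,.
\end{equation}
The matrix $\psi\otimes\psi$ is symmetric, and its absolute value is $D\otimes D$ with $D=\sqrt{\psi^T\psi}$. Since $\im f_\ell\geq0$,
\begin{equation}
\big|\tr[(\psi\otimes\psi)\im f_\ell]\big|\leq\tr[(D\otimes D)\im f_\ell]\,.
\end{equation}
Summing over $\ell$ and integrating gives $\|X_tK\|\leq\kappa(R)$. Finally, $X_uK=[X_t(K\Sigma)]\Sigma$, and $K\Sigma$ is dominated, with weights $(-1)^\ell k_\ell$.

The polynomial $P_\ell(1+2y)$ has non-negative coefficients in $y$. Hence, up to a pure number, the integral of $W(x,t)$ against a kernel bounded by $C/x^3$ is dominated for $0\leq t\leq1/2$. The same holds for $\partial_t^jW(x,0)$ with $j\leq2$.

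\section{Upper bounds}\label{sec:up}

We introduce
\begin{equation}
M=\max_{j=0,1,2}\ \max_{s\in J}\ \|\partial_t^j\A(s,0)\|\,,\qquad Z=M+\|R\|+\kappa(R)\,.
\end{equation}
Both are finite by assumption (2). We show that positivity implies $Z\leq CM$, whereas unitarity bounds $M$ by a fractional power of $Z$.

\subsection{Consequences of positivity}

Set $s=1/2$ in eq.~\eqref{fixs}, extract the coefficient of $t^2$, and take the expectation value in a state $D$ of the type allowed in eq.~\eqref{kappa}. Using $\Sigma D=D$ and eq.~\eqref{psipsi},
\begin{equation}
\frac12\langle D|\partial_t^2\A(\tfrac12,0)|D\rangle=\frac1\pi\int_1^\infty\di x\,\tr\big[(D\otimes D)W(x,\tfrac12)\big]\left[\frac1{x^3}+\frac1{(x-u_0)^3}\right].
\end{equation}
Both terms are non-negative, because $u_0\leq1/2$. Dropping the second and maximizing over $D$, we get
\begin{equation}
\kappa(R)\leq\frac\pi2\,M\,.
\end{equation}

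Next set $t=1/2$ in eq.~\eqref{fixs}, with $s\in J$. Every factor in the denominators is at least $x/4$, so eq.~\eqref{dom} gives $\|\A(s,\frac12)\|\leq C(M+\kappa(R))\leq CM$.

Finally, evaluate eq.~\eqref{fixt} at $t=1/2$ and $s=3/8$. The three amplitudes in it have just been bounded, and the $u$-channel integral has norm at most $C\kappa(R)$. The $s$-channel integral therefore has norm at most $CM$. As a matrix this integral is at least $R$, since its denominator lies between $0$ and $x^3$. Thus $\|R\|\leq CM$, and altogether
\begin{equation}\label{ZM}
Z\leq CM\,.
\end{equation}

\subsection{Consequences of unitarity}

In the window $2\leq x\leq3$ we have $1\leq x-4m^2\leq3$ and $\beta\geq1/\sqrt2$. The $j$-th $t$-derivative of the Legendre polynomial in eq.~\eqref{pw} is then at most $[\ell(\ell+1)]^j$ at $t=0$. At $t=1/2$ the polynomial is at least $(4/3)^\ell$, because $P_\ell(z)\geq z^\ell$ for $z\geq1$. As in ref.~\cite{LM}, we combine the Cauchy--Schwarz inequality with eq.~\eqref{unit}. For $j\leq2$ and any state $\psi$,
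\begin{align}
\|\partial_t^j\A(x,0)\psi\|^2&\leq(16\pi)^2\sum_\ell(2\ell+1)[\ell(\ell+1)]^{2j}\big(\tfrac34\big)^\ell\ \sum_{\ell}(2\ell+1)\big(\tfrac43\big)^{\ell}\|f_{\ell}\psi\|^2\nonumber\\
&\leq C\,\langle\psi|W(x,\tfrac12)|\psi\rangle\,.
\end{align}
The same estimate justifies differentiating the series term by term. Integrating over the window,
\begin{equation}\label{window}
\int_2^3\di x\,\|\partial_t^j\A(x+i0,0)\psi\|^2\leq C\,\langle\psi|R|\psi\rangle\,.
\end{equation}

We carry this information to $J$ through the simply connected polygon
\begin{align}
\Omega={}&\{\tfrac18<\re s<\tfrac34,\ |\im s|<2\}\ \cup\ \{\tfrac18<\re s<3,\ 1<\im s<2\}\nonumber\\
&\cup\ \{2<\re s<3,\ 0<\im s<2\}\,.
\end{align}
It contains $J$, stays away from the left cut, and touches the right cut only along the window. Let $d(s)$ be the distance from $s$ to $[1,\infty)$, and let $\varphi(s)$ be a linear combination of the entries of $\partial_t^j\A(s,0)$. Appendix~\ref{app:two} shows that there is a pure number $0<\theta<1$ such that, for $V\leq U$,
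\begin{equation}\label{two}
|\varphi|\leq\frac Ud\ \text{ on }\Omega\,,\quad\int_2^3|\varphi|^2\di x\leq V^2\qquad\Longrightarrow\qquad|\varphi|\leq C\,U^{1-\theta}V^\theta\ \text{ on }J\,.
\end{equation}

Take $\varphi=\langle\psi|\partial_t^j\A(s,0)|\psi\rangle$ with $\psi$ real and normalized, and differentiate eq.~\eqref{fixt} $j$ times at $t=0$. On $\Omega$ we have $|x-s|\geq x\,d(s)/8$ and $|x-u|\geq x/8$. The kernels and their $t$-derivatives are therefore bounded by $C/(x^3d)$, while the subtraction terms are bounded by $CM$. By eq.~\eqref{dom} we may take $U=CZ$, and by eq.~\eqref{window} we may take $V=C\sqrt Z$. On $J$ the matrices $\partial_t^j\A$ are real symmetric, so their norms are attained on such states. Using eq.~\eqref{ZM}, either $Z\leq1$ or
\begin{equation}
Z\leq CM\leq C\,Z^{1-\theta/2}\,.
\end{equation}
In both cases $Z$ is bounded by a pure number. With eq.~\eqref{trk} we arrive at the central result,
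\begin{equation}\label{central}
M\leq C\,,\qquad\|R\|\leq C\,,\qquad\kappa(R)\leq C\,,\qquad\tr R\leq CN\,.
\end{equation}

\subsection{Bounds on the expansion coefficients}

For $n\geq2$ the kernel in eq.~\eqref{sumrule} is at most $2^{n+1}/x^3$. For $n=0,1$ we evaluate eq.~\eqref{fixt} and its $s$-derivative at $s=2m^2$, $t=0$, where all the kernels are at most $C/x^3$. Equation~\eqref{dom} gives, for every $n\geq0$,
\begin{equation}\label{an}
\|a^{(n)}\|\leq C\,2^nZ\,,\qquad\|a^{(n)}\|_2\leq C\,2^n\big(M_2+\|R\|_2\big)\,,\qquad M_2\equiv\max_{s\in J}\|\A(s,0)\|_2\,.
\end{equation}
The first inequality in eq.~\eqref{main1} follows.

For the second, note that $\|R\|_2^2\leq\|R\|\tr R\leq C\tr R$. We apply eq.~\eqref{two} to $\varphi=\tr[E\A(s,0)]$, with $E$ real and $\|E\|_2=1$. Equations~\eqref{fixt} and \eqref{dom} allow $U=C(M_2+\sqrt{\tr R})$. Summing eq.~\eqref{window} over an orthonormal basis allows $V=C\sqrt{\tr R}$. Hence
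\begin{equation}
M_2\leq C\big(M_2+\sqrt{\tr R}\big)^{1-\theta}(\tr R)^{\theta/2}\,,
\end{equation}
which implies $M_2\leq C\sqrt{\tr R}$. We conclude that
\begin{equation}\label{quad}
\sum_I\Delta_I\big(a_I^{(n)}\big)^2\leq C\,4^n\tr R\,.
\end{equation}
Together with eq.~\eqref{central}, this completes the proof of eq.~\eqref{main1}.

The case $n=1$ is of independent interest. Up to bounded factors, $\tr R$ is the flavor trace of $\partial_s^2\A$ at $t=1/2$, $s=u$. Equation~\eqref{quad} thus bounds this $O(p^4)$ coefficient from below by the sum of the squares of the $O(p^2)$ couplings.

Finally, $0\leq\rho\leq8R/\pi$, so that the cross sections obey
\begin{equation}\label{rho}
0\leq\rho\leq C\,\id\,,\qquad\tr\rho\leq CN\,.
\end{equation}
In an eigenbasis of $v$, the diagonal entries of $\rho/C$ lie in $[0,1]$ and add up to at most $N$. Therefore $\tr(v\rho)\leq C\|v\|_{(N)}$, where $\|v\|_{(N)}$ is the sum of the $N$ largest eigenvalues of $v$, also known as its Ky Fan norm. By eq.~\eqref{va}, this is eq.~\eqref{main2}.

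\subsection{An explicit constant in the massless limit}\label{sec:explicit}

For $m=0$ the interval $0<s<1$ is physical, and one extra input gives a number directly. Let us require $|f_2|\leq1$ there, as unitarity demands of the real part of the exact partial wave. Projecting eq.~\eqref{fixs} onto $\ell=2$ and onto the singlet state $\delta_{ab}/\sqrt N$ gives the Froissart--Gribov formula
\begin{equation}
16\pi f_2^{\mathbf 1}(s)=\frac{4}{\pi sN}\int_1^\infty\di x\,\tr W(x,s)\,Q_2\Big(1+\frac{2x}s\Big)\,.
\end{equation}
We have $W(x,s)\geq W(x,0)$. Also, $y^3Q_2(1+2y)=\frac12\int_0^1\di w\,w^2(1-w)^2(1+w/y)^{-3}$ increases with $y$. Letting $s\to1$, using $Q_2(3)=\frac{13}2\log2-\frac92$ and restoring $\Lambda$, we find
\begin{equation}
\sum_I\Delta_I\,a^{(2)}_I\leq\frac{8\pi}{Q_2(3)}\,\frac N{\Lambda^4}<30\,(4\pi)^2\frac{N}{\Lambda^4}\,.
\end{equation}
This shortcut is not available for the exact amplitude. For $\Lambda=2m$, eq.~\eqref{fixs} stops where the physical region begins.

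\section{Optimality of the bounds}\label{sec:opt}

We now take $\rr$ irreducible over the reals and show that eq.~\eqref{rho} cannot be improved, except for the value of $C$. Let $\rho_0$ and $T_0$ be real $H$-invariant matrices with
\begin{equation}\label{data}
0\leq\rho_0\leq\id\,,\quad\tr\rho_0\leq N\,,\qquad\quad0\leq T_0=X_tT_0\leq\id\,.
\end{equation}
We construct an invariant amplitude that satisfies (1)--(3) and has
\begin{equation}\label{conv}
\rho\geq c\,(\rho_0+T_0)\,.
\end{equation}
If $\rho_0$ is supported on symmetric states, this amplitude obeys eq.~\eqref{unit} for all $x\geq2$, and on the whole cut when $\Lambda=2m$. Fixed-point constructions of amplitudes go back to ref.~\cite{Atkinson}, and our ansatz is of the type used in ref.~\cite{Paulos}. The point here is uniformity in $H$ and $\rr$.

\subsection{A crossing symmetric ansatz}

Let $h(s)=1/(1+\sqrt{1-s})$ and $\rho_\pm=\epsilon\rho_0\Pi_\pm$, with $\epsilon>0$ small. For an invariant matrix $T=X_tT\geq0$, to be determined, we set
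\begin{align}\label{ansatz}
\A={}&[\rho_++(t-u)\rho_-]\,h(s)+X_t[\rho_++(s-u)\rho_-]\,h(t)+X_u[\rho_++(t-s)\rho_-]\,h(u)\nonumber\\
&+T\,h(s)h(t)+T\Sigma\,h(s)h(u)+X_uT\,h(t)h(u)\,.
\end{align}
Assumption (1) follows from eq.~\eqref{ids}. Assumption (2) holds because the only singularities are the cuts of $h$, and the growth at fixed $t$ is at most linear.

Let $k^2=x-4m^2$, and let $h_\ell$, $g_\ell$ and $p_\ell$ be the projections $\frac12\int_{-1}^1\di z\,P_\ell(z)(\cdots)$ of $h(t)$, $h(t)h(u)$ and $(s-u)h(t)$. They are real, and $h_\ell>0$. With $\Pi_\ell=\Pi_+$ for even $\ell$ and $\Pi_\ell=\Pi_-$ for odd $\ell$, the partial waves $F_\ell=16\pi f_\ell$ are
\begin{align}
F_\ell&=h(x)\Big[\delta_{\ell0}\,\rho_++\delta_{\ell1}\tfrac{k^2}3\rho_-+2h_\ell\,\Pi_\ell T\Big]+\Pi_\ell\Big[2h_\ell\,X_t\rho_++2p_\ell\,X_t\rho_-+g_\ell\,X_uT\Big]\,,\\
\im F_\ell&=\im h(x)\Big[\delta_{\ell0}\,\rho_++\delta_{\ell1}\tfrac{k^2}3\rho_-+2h_\ell\,\Pi_\ell T\Big]\geq0\,.\label{imF}
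\end{align}
We use $F^\dagger F\leq6\sum_iF_i^\dagger F_i$ for a sum of six terms, together with the estimates \eqref{est1} and \eqref{est2}. This gives, for a pure number $b\geq1$,
\begin{equation}\label{FF}
\frac\beta{32\pi}F_\ell^\dagger F_\ell\leq b\,\im h\,\Big\{\delta_{\ell0}\,\rho_+^2+\delta_{\ell1}\tfrac{k^2}3\rho_-^2+h_\ell\Pi_\ell\big[T^2+(X_t\rho_+)^2+(X_t\rho_-)^2+(X_uT)^2\big]\Big\}\,.
\end{equation}
The restriction to the window is needed only for the terms with $\rho_-$. Comparing with eq.~\eqref{imF}, unitarity holds provided that
\begin{equation}\label{suff}
\|\rho_\pm\|,\ \|T\|\leq\frac1b\,,\qquad T\geq b\,\big[(X_t\rho_+)^2+(X_t\rho_-)^2+(X_uT)^2\big]\,.
\end{equation}

\subsection{Solving the unitarity conditions}

For an invariant $G\geq0$ define
\begin{equation}
|G|=\max\big(\|G\|,\,\tr G/N\big)\,,\qquad\mathcal S(G)=(X_tG)^2+X_t\big[(X_tG)^2\big]\,.
\end{equation}
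Appendix~\ref{app:cross} shows that
\begin{equation}\label{Sprop}
\|X_tG\|=\frac{\tr G}N\,,\qquad\mathcal S(G)=X_t\mathcal S(G)\geq(X_tG)^2\,,\qquad\|\mathcal S(G)\|\leq2|G|^2\,.
\end{equation}
The invariant matrices $T=X_tT\geq0$ form a closed convex cone, which is preserved by the continuous map
\begin{equation}
\Phi(T)=\epsilon T_0+b\,\big[\mathcal S(\rho_+)+\mathcal S(\rho_-)+2\mathcal S(T\Pi_+)+2\mathcal S(T\Pi_-)\big]\,.
\end{equation}
On this cone $\tr T/N=\|T\|$, so $|T\Pi_\pm|\leq\|T\|$. Since $|\rho_\pm|\leq\epsilon$,
\begin{equation}
\|\Phi(T)\|\leq\frac\delta2+8b\|T\|^2\,,\qquad\delta=2\epsilon\|T_0\|+8b\epsilon^2\,.
\end{equation}
For $\epsilon\leq1/(40b)$ we have $\delta\leq1/(16b)$. Then $\Phi$ maps the compact convex subset $\|T\|\leq\delta$ of the cone into itself, and Brouwer's theorem gives a solution of $T=\Phi(T)$. This solution obeys eq.~\eqref{suff}, because
\begin{equation}
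(X_uT)^2=\big[X_t(T\Pi_+)-X_t(T\Pi_-)\big]^2\leq2\mathcal S(T\Pi_+)+2\mathcal S(T\Pi_-)\,.
\end{equation}

Using $T\Sigma\geq-T$, $T\geq\epsilon T_0$ and $k^2\geq x-1$, the forward absorptive part satisfies
\begin{align}
W(x,0)&=\im h(x)\big[\rho_++k^2\rho_-+h(0)T+h(-k^2)T\Sigma\big]\nonumber\\
&\geq\im h(x)\big[\rho_++(x-1)\rho_-+\epsilon\,(h(0)-h(1-x))\,T_0\big]\,.
\end{align}
Integrating against $(x-2m^2)^{-3}\geq x^{-3}$, with $\epsilon=1/(40b)$, proves eq.~\eqref{conv}.

Given an invariant $v$, let $\rho_0$ equal $1$ on the highest eigenspaces of $v$, a suitable fraction on the next one, and $0$ on the rest, so that $\tr\rho_0=N$. Then $\tr(v\rho_0)=\|v\|_{(N)}$, and eq.~\eqref{main3} follows.

Two further choices do not involve $\rho_-$, and so are not restricted to the window. Let $\Pi_I$ be the projector onto an irrep $I$. If $I$ is symmetric, $\rho_0=\min(1,N/\Delta_I)\,\Pi_I$ reaches the bound \eqref{rho} in that channel. Moreover, since $X_t\id=N\Pi_{\mathbf1}$, we can always take
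\begin{equation}\label{T0}
T_0=\frac12\Big(\Pi_{\mathbf1}+\frac\id N\Big)\,,
\end{equation}
which gives $\tr\rho\geq cN$.

\subsection{Comparison with linear unitarity}

The ansatz \eqref{ansatz} with $\rho_+=\Pi_+$ and $\rho_-=T=0$ is analytic and fully crossing symmetric. It obeys $0\leq\im f_\ell\leq2/\beta$, which is all that eq.~\eqref{unit} implies for the imaginary parts alone. Yet it has $\tr a^{(2)}\geq cN^2$. The linear conditions used in refs.~\cite{DZZ,Cap} therefore cannot reach eq.~\eqref{main2} at large $N$. The missing factor of $N$ comes from the real part that the crossed channels generate in the singlet.

\section{Examples}\label{sec:ex}

To apply the results one needs only the dimensions $\Delta_I$ and the crossing matrix, which we take from ref.~\cite{BMT}. We restore $\Lambda$ in this section.

\subsection{Fundamentals of $SO(N)$}

Let $N=3$ or $N\geq5$. The irreps $(\mathbf1,\mathbf S,\mathbf A)$ have dimensions $1$, $(N-1)(N+2)/2$ and $N(N-1)/2$. The edges of the cone of constraints are $v^1=(0,N,N+2)$ and $v^2=(N+2,2,0)$. For these,
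\begin{align}
\langle v^1,a^{(2)}\rangle&=\tfrac12N(N-1)(N+2)\big(a^{(2)}_{\mathbf S}+a^{(2)}_{\mathbf A}\big)\,,&\|v^1\|_{(N)}&=N(N+2)\,,\\
\langle v^2,a^{(2)}\rangle&=(N+2)\big(a^{(2)}_{\mathbf 1}+(N-1)a^{(2)}_{\mathbf S}\big)\,,&\|v^2\|_{(N)}&=3N\,.
\end{align}
Equation~\eqref{main2} gives the first two bounds in eq.~\eqref{son}. The choice \eqref{T0} reaches both, up to a pure number. Crossing fixes $a^{(1)}_{\mathbf1}=(N-1)a^{(1)}_{\mathbf A}$, so the third bound is eq.~\eqref{main1} for the singlet.

\subsection{Adjoints of $SU(N_f)$}

Here $N=N_f^2-1$, and we take $N_f\geq4$. The product of two adjoints contains the singlet, a symmetric adjoint $\mathbf D$, an antisymmetric adjoint $\mathbf F$, and four irreps $\mathbf Y,\mathbf T,\overline{\mathbf T},\mathbf X$ with dimensions of order $N_f^4$. Equation~\eqref{rho} becomes
\begin{equation}\label{sun}
\rho_{\mathbf1},\ \rho_{\mathbf D},\ \rho_{\mathbf F}\leq\frac C{\Lambda^4}\,,\qquad\rho_{\mathbf Y},\ \rho_{\mathbf T},\ \rho_{\mathbf X}\leq\frac{C}{N_f^2\Lambda^4}\,.
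\end{equation}
The bound on the integrated cross sections is thus smaller by $1/N_f^2$ in the exotic channels, although nothing has been assumed about quarks or planar diagrams.

All six powers are optimal, with amplitudes that have $\rho_-=0$. To see this, average eq.~\eqref{T0} with
\begin{equation}
\frac4{N_f}\re\tr(\tau^a\tau^b\tau^d\tau^c)=\Big[\Big(1-\frac1{N_f^2}\Big)\Pi_{\mathbf1}+\frac12\Big(1-\frac4{N_f^2}\Big)\Pi_{\mathbf D}+\frac12\Pi_{\mathbf F}\Big]_{abcd}\,,
\end{equation}
where the generators obey $\tr(\tau^a\tau^b)=\delta^{ab}/2$. The left-hand side is invariant under $b\leftrightarrow c$, so this matrix is an admissible $T_0$.

\subsection{Goldstone bosons}

At $O(p^2)$ the cosets $SO(N+1)/SO(N)$ and $SO(N,1)/SO(N)$ give $a^{(1)}_{\mathbf1}=\pm(N-1)/f_\pi^2$, and chiral $SU(N_f)$ gives $a^{(1)}_{\mathbf1}=N_f/f_\pi^2$ \cite{BMT}. We use these relations as the definition of $f_\pi$ beyond leading order and for $m>0$. Equation~\eqref{main1} then gives, respectively,
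\begin{equation}\label{fpi}
\Lambda^2\leq C\,\frac{f_\pi^2}{N-1}\,,\qquad\Lambda^2\leq C\,\frac{f_\pi^2}{N_f}\,.
\end{equation}
This is the scaling proposed in refs.~\cite{SS,CDG}. For $\Lambda=2m$ it is a non-perturbative bound on the mass of a degenerate multiplet of pseudo-Goldstone bosons without bound states. It holds whether or not the once-subtracted sum rule converges, and whatever the contribution of the circle at infinity to that sum rule.

The powers in eq.~\eqref{fpi} are optimal too. Take $\rho_0=\Pi_{\mathbf1}$ and $T_0=0$ in section~\ref{sec:opt}. Then $\|T\|$ and $\|X_uT\|$ are $O(\epsilon^2)$ uniformly in $N$, and $X_u\Pi_{\mathbf 1}=\Sigma/N$. In units $\Lambda=1$,
\begin{equation}
a^{(1)}_{\mathbf1}=\epsilon\,h'(2m^2)\Big(1-\frac1N\Big)+O(\epsilon^2)\,,\qquad h'(2m^2)\geq\frac18\,.
\end{equation}
For a small fixed $\epsilon$ this exceeds a pure number for all $N\geq2$.

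\section{Conclusions and Discussion}\label{sec:con}

We have bounded every coefficient of the forward amplitude of a scalar multiplet, uniformly in the symmetry group and in the representation. In units of the threshold, the matrix $\rho$ of integrated cross sections has eigenvalues at most of order one and trace at most of order $N$. This turns each positivity constraint on $a^{(2)}$ into the two-sided bound \eqref{main2}, which is optimal up to a universal factor for every irreducible multiplet. The mechanism is that the flavor trace in one channel is $N$ times a normalized singlet amplitude in another channel, where unitarity limits it.

Several questions remain. The constants are not sharp, and their best values could be sought with the dual methods of refs.~\cite{GS,EGG2}. We have not treated spin, unequal masses or poles below threshold. Optimality is meant within assumptions (1)--(3): the amplitudes of section~\ref{sec:opt} obey the unitarity inequality, but we do not claim that they satisfy elastic unitarity or come from a local field theory. For general antisymmetric channels we verified that inequality only in the window. Imposing it at all energies might strengthen the bounds for some representations, although it cannot change the powers found for fundamentals of $SO(N)$ and adjoints of $SU(N_f)$ at $\Lambda=2m$.

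\appendix

\section{Crossing maps and their properties}\label{app:cross}

The maps $X_t$ and $X_u$ are involutions. Writing out the indices gives
\begin{equation}\label{ids}
X_uT=[X_t(T\Sigma)]\Sigma\,,\qquad X_tX_uT=(X_tT)\Sigma\,,\qquad X_uX_tT=X_t(T\Sigma)\,.
\end{equation}

We now prove eq.~\eqref{Sprop}. Since $G\geq0$ is real and commutes with $\Sigma$, we can write $G=\sum_\alpha|\mu_\alpha\rangle\langle\mu_\alpha|$ with real matrices $\mu_\alpha^T=\pm\mu_\alpha$. The argument of subsection~\ref{sec:dom} gives $\|X_tG\|\leq\kappa(G)$, and $\psi=D$ in eq.~\eqref{psipsi} shows that equality holds. By the Cauchy--Schwarz inequality,
\begin{equation}
\tr[(D\otimes D)G]=\sum_\alpha\tr(\mu_\alpha^TD\mu_\alpha D)\leq\tr\Big(D^2\sum_\alpha\mu_\alpha\mu_\alpha^T\Big)\,.
\end{equation}
The last sum is the partial trace of $G$, which is real, symmetric and invariant. Since $\rr$ is irreducible, it equals $\tr G/N$ times the identity. Together with eq.~\eqref{trk}, this gives $\|X_tG\|=\tr G/N$.

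Next, $B=X_tG=\sum_\alpha\mu_\alpha\otimes\mu_\alpha$ is symmetric, so $B^2\geq0$. The square is positive in the crossed channel as well:
\begin{equation}
X_t(B^2)=\sum_{\alpha,\gamma}|\mu_\alpha\mu_\gamma\rangle\langle\mu_\alpha\mu_\gamma|\geq0\,.
\end{equation}
This proves the second statement in eq.~\eqref{Sprop}. The third follows from $\|B^2\|=(\tr G/N)^2$ and
\begin{equation}
\|X_t(B^2)\|=\frac{\tr B^2}N=\frac{\tr G^2}N\leq\|G\|\,\frac{\tr G}N\,.
\end{equation}

\section{The interpolation inequality}\label{app:two}

Equation~\eqref{two} is a form of the classical two-constants theorem. We use the following standard fact \cite{Duren}. Let $\varphi$ be analytic in a bounded simply connected polygon, and suppose that $|\varphi|^p$ has a harmonic majorant for some $p>0$. Then $\varphi$ has boundary values almost everywhere, and
\begin{equation}\label{pj}
\log|\varphi(s)|\leq\int_{\partial\Omega}\log|\varphi|\,\di\omega_s\,,
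\end{equation}
where $\omega_s$ is the harmonic measure seen from $s$.

Our functions satisfy the hypothesis. By eq.~\eqref{fixt}, $\varphi$ is a bounded function on $\Omega$ plus a finite combination, with bounded coefficients, of integrals $\Gamma(s)=\int_1^\infty\di\nu(x)/(x-s)$ with $\nu\geq0$. A non-zero $\Gamma$ takes no value in $(-\infty,0]$. Hence $|\Gamma|^{1/4}\leq\sqrt2\,\re\Gamma^{1/4}$, and $|\varphi|^{1/4}$ has a harmonic majorant.

The polygon is fixed and $J$ is a compact subset of it. For $s\in J$ the weight $\theta_s=\omega_s([2,3])$ is therefore at least a pure number $\theta>0$. The corners at $2$ and $3$ are convex, so $\omega_s$ has a bounded density on the window and near its endpoints. In particular, $\int|\log d|\,\di\omega_s\leq C$ over the rest of the boundary. On the window, Jensen's inequality gives
\begin{equation}
\int_{[2,3]}\log|\varphi|\,\di\omega_s\leq\frac{\theta_s}2\log\Big(\frac1{\theta_s}\int_{[2,3]}|\varphi|^2\di\omega_s\Big)\leq\theta_s\log(CV)\,.
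\end{equation}
Equation~\eqref{pj} now yields $|\varphi(s)|\leq CU(V/U)^{\theta_s}\leq CU(V/U)^\theta$, where we used $V\leq U$.

\section{Partial waves of the ansatz}

On the cut, $|h(x)|^2=1/x$ and $\im h(x)=\sqrt{x-1}/x$, and $h$ obeys an unsubtracted dispersion relation. With $t=-k^2(1-z)/2$ and $u=-k^2(1+z)/2$,
\begin{align}
h_\ell&=\frac2{\pi k^2}\int_1^\infty\di y\,\im h(y)\,Q_\ell\Big(1+\frac{2y}{k^2}\Big)\,,\\
g_\ell&=[1+(-1)^\ell]\,\frac2{\pi k^2}\int_1^\infty\di y\,\im h(y)\,h(-k^2-y)\,Q_\ell\Big(1+\frac{2y}{k^2}\Big)\,.
\end{align}
Since $0<h\leq1/2$ on the negative axis, $0\leq g_\ell\leq h_\ell$. Heine's formula,
\begin{equation}
Q_\ell(z)=\int_0^\infty\di\eta\,\big(z+\sqrt{z^2-1}\cosh\eta\big)^{-\ell-1}\,,
\end{equation}
shows that $h_\ell$ is positive, decreasing and log-convex in $\ell$. Furthermore,
\begin{equation}
h_\ell\leq h_0\leq\frac1{k^2}\int_0^{k^2}\frac{\di y}{\sqrt{1+y}}=\frac2{1+\sqrt{1+k^2}}\leq\min\Big(1,\frac2{\sqrt x}\Big)\,.
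\end{equation}
For $x\geq2$, and for all $x\geq1$ if $4m^2=1$, we have $\beta\leq\sqrt{2x}\,\im h$. It follows that
\begin{equation}\label{est1}
|h|\leq1\,,\qquad\beta|h|^2\leq\sqrt2\,\im h\,,\qquad\beta g_\ell^2\leq\beta h_\ell^2\leq2\sqrt2\,h_\ell\im h\,.
\end{equation}

Finally, the Legendre recursion gives
\begin{equation}
p_\ell=\Big(x+\frac{k^2}2\Big)h_\ell+\frac{k^2}2\,\frac{\ell h_{\ell-1}+(\ell+1)h_{\ell+1}}{2\ell+1}\,.
\end{equation}
For $\ell\geq2$, log-convexity gives $h_{\ell-1}^2\leq h_{\ell-2}h_\ell\leq h_\ell$. In the window $1\leq k^2\leq3$, so $h_1\geq c$ and $h_0^2\leq Ch_1$. There we also have $\im h\geq c$. Hence
\begin{equation}\label{est2}
\frac{k^2}3\leq1\,,\qquad\beta p_\ell^2\leq C\,h_\ell\im h\qquad\text{for }2\leq x\leq3\,.
\end{equation}

\end{document}
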